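\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[Borg rigidity for anisotropic periodic operators]
{Fermi surfaces of anisotropic periodic operators: Borg rigidity near constant coefficients}
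\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Borg-type theorem at a single energy for periodic second order elliptic operators with variable principal part in dimensions $d\ge3$. Suppose that the coefficients are close to those of $-\Delta-\lambda$, with $\lambda$ outside a discrete set. Then no piece of the Fermi surface lies on an algebraic hypersurface, unless the operator is gauge equivalent to one with constant coefficients. Moreover, the components of the complex Fermi variety that meet a prescribed tube are translates of one another. Neither analyticity, symmetry, nor conformal flatness is assumed. It follows that a nearly flat periodic metric with a spherical Fermi surface at such an energy is flat, and that a weakly inhomogeneous periodic medium cannot be isotropic to all orders of homogenization unless it is homogeneous after a change of variables. The proof continues the Fermi surface to the crossings of the free quadrics, where Cauchy's theorem gives a superlinear bound for the Fourier coefficients of the perturbation.
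\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Inverse problems for periodic operators ask how much of a crystal can be read off from its dispersion law. Let $\Lambda\subset\R^d$ be a lattice, let $\Gamma=\{\gamma:\gamma\cdot\Lambda\subset2\pi\Z\}$ be its dual, and put $D=-i\nabla$. We consider
\begin{equation}\label{eq:L}
L=(D-b)\cdot A(D-b)+V
\end{equation}
with smooth $\Lambda$-periodic coefficients. Here $A$ is real, symmetric and positive definite, $V$ is real, and the vector field $b$ is either real or purely imaginary. The two choices of $b$ give the magnetic Schr\"odinger operators with a variable metric and the second order elliptic operators with real coefficients. The energy is included in $V$. The \emph{Fermi variety} of $L$ is
\[
\cF(L)=\{\zeta\in\C^d:\ L(e^{i\zeta\cdot x}v)=0\text{ for some periodic }v\ne0\},
\]
and $\cF(L)\cap\R^d$ is the \emph{Fermi surface}, or isofrequency surface. If the coefficients are constant, then $\cF(L)$ consists of the $\Gamma$-translates of one quadric. Our question is whether an inhomogeneous medium can imitate this. Can a piece of its Fermi surface be exactly spherical, or lie on any algebraic hypersurface?

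There is a gauge obstruction. Let $F$ be a diffeomorphism of $\R^d$ with $F-\Id$ periodic. Let $\phi>0$ and $\chi$ be smooth and periodic, with $\chi$ real or imaginary according to the type of $b$. Define $\wt L$ by
\begin{equation}\label{eq:gauge}
(\wt Lv)\circ F=(\det DF)^{-1}\,\phi e^{-i\chi}\,L\big(\phi e^{i\chi}\,v\circ F\big).
\end{equation}
Then $\wt L$ has the form \eqref{eq:L} and $\cF(\wt L)=\cF(L)$. We call $L$ and $\wt L$ \emph{gauge equivalent}. The new principal coefficient is $F_*(\phi^2A)$, where $(F_*A)\circ F=DF\,A\,DF^T/\det DF$.

For $-\Delta+V$, questions of this kind go back to Borg's theorem that a Hill operator without spectral gaps has a constant potential \cite{Borg}. A multidimensional version asks whether an entire band function forces $V$ to be constant; see \cite{AS} and \cite[Section~5]{K16}. It was proved for $d=2$ in \cite{KT}, and for discrete operators in every dimension in \cite{Liu23}. The related irreducibility of the Bloch variety of Schr\"odinger operators was recently established in arbitrary dimension \cite{Liu26}. These results use all energies. At a single energy, the work closest to ours is that of B\"attig, Kn\"orrer and Trubowitz \cite{BKT}. They show for $d=3$, with no smallness assumption, that a real potential is constant if a component of its Fermi surface is a sphere, and they also treat certain other algebraic surfaces. For discrete operators in the plane, see \cite{GKT} and the recent counterexample to rigidity at one energy in \cite{BFL}.

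Much less is known when $d\ge3$ and the principal part varies. The analysis of \cite{KT,BKT} takes place at complex infinity, where a potential is a lower order perturbation and a variable metric is not. Even the absence of flat bands has been proved only under additional assumptions, such as a reflection symmetry \cite{Fr} or genericity \cite{Gen}. Irreducibility for general second order operators is among the open problems in \cite{K23}. In homogenization theory, the quartic term of the lowest band is known to have a sign \cite{COV}, but this does not prevent it from being isotropic. We know of no earlier single-energy Borg theorem for a general variable principal part in dimensions $d\ge3$.

We prove such a theorem near constant coefficients. The proof borrows a device from the work of Lin \cite{Lin} and of Mu\~noz-Thon and Stefanov \cite{MS} on the anisotropic Calder\'on problem. In a divergence free gauge, one proves a superlinear Fourier estimate up to a frequency that depends on the size of the perturbation, and controls the remaining frequencies by smoothness. Marques, Neves and Sun \cite{MNS} use a similar scheme, with Wiener norms, for the stable norm of a torus. The idea that a crossing of two free sheets opens into a handle is familiar from the theory of Fermi curves \cite{FKT}.

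\para{Main results} Put $N=7d+13$. We work near $-\Delta-\lambda$, where $\lambda\in\R$ satisfies
\begin{equation}\label{eq:bragg}
4\lambda\ne|\gamma|^2\quad\text{for every }\gamma\in\Gamma.
\end{equation}
This excludes a discrete set of energies, namely zero and those at which two of the free Fermi spheres are tangent.

\begin{theorem}[Borg rigidity at one energy]\label{thm:main}
Let $d\ge3$ and $K>0$, and let $\lambda$ satisfy \eqref{eq:bragg}. There is $\varepsilon_1=\varepsilon_1(\Lambda,\lambda,K)>0$ such that the following holds whenever
\begin{equation}\label{eq:small}
\|A-I\|_{C^N}+\|b\|_{C^N}+\|V+\lambda\|_{C^N}<\varepsilon_1.
\end{equation}
The variety $\cF(L)$ has an irreducible component $X$ such that every irreducible component meeting the tube $\{|\im\zeta|\le K\}$ is a $\Gamma$-translate of $X$. Exactly one of the following alternatives occurs.
\begin{enumerate}
\item[(a)] $L$ is gauge equivalent to an operator with constant coefficients, and $X$ is a quadric.
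\item[(b)] $X+\gamma=X$ for some $\gamma\in\Gamma\setminus\{0\}$, and no nonzero polynomial vanishes on $X$.
\end{enumerate}
In case {\rm(a)}, the functions $F$ and $\phi$ in \eqref{eq:gauge} can be chosen to depend only on $A$.
\end{theorem}

An \emph{algebraic piece} of the Fermi surface is a nonempty real analytic submanifold of $\R^d$ of dimension $d-1$ that lies in $\cF(L)$ and in the zero set of a nonzero polynomial. The piece may be arbitrarily small, and the degree is not restricted.

\begin{corollary}[Transcendence]\label{cor:trans}
Under the assumptions of Theorem~\ref{thm:main}, if the Fermi surface has an algebraic piece, then alternative {\rm(a)} holds.
\end{corollary}

For geometric and acoustic operators the factor $\phi$ can be eliminated. In the next statement $g$, $A$ and $n$ are smooth and periodic, and $C^N$-close to the Euclidean metric, to $I$ and to $1$, respectively. The required closeness depends on $\Lambda$ and on the energies named.

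\begin{corollary}[Metrics and acoustic media]\label{cor:media}
Let $d\ge3$.
\begin{enumerate}
\item[(i)] Let $\lambda>0$ satisfy \eqref{eq:bragg}. If the Fermi surface of $-\Delta_g-\lambda$ has an algebraic piece, then $g$ is flat.
\item[(ii)] Let $\lambda'\ne\lambda''$ be positive and satisfy \eqref{eq:bragg}. Suppose that the Fermi surface of $-\diver(A\nabla)-\lambda n$ has an algebraic piece for both $\lambda=\lambda'$ and $\lambda=\lambda''$. Then $F_*A$ and $n/\det DF$ are constant for some diffeomorphism $F$ with $F-\Id$ periodic.
\item[(iii)] Let $E(k)$ be the lowest eigenvalue of $(D+k)\cdot A(D+k)v=E\,nv$ on periodic functions. If each homogeneous term in the Taylor series of $E$ at $k=0$ is a multiple of a power of the quadratic term, then the conclusion of {\rm(ii)} holds.
\end{enumerate}
\end{corollary}

The Taylor coefficients in (iii) are the effective tensors of all orders in Bloch wave homogenization. The theorem is local: we make no claim for large anisotropy, for the energies excluded by \eqref{eq:bragg}, or for components that stay outside the tube. We have not tried to optimize $N$.

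\para{Gauge reduction and the normalized theorem} In Section~\ref{sec:general} we bring $L$ to the form
\begin{equation}\label{eq:normal}
L=D\cdot(I+H)D+B\cdot D+W-\mu .
\end{equation}
Here $\mu$ is a real constant, $H$ is real symmetric, $W$ is real, and $B$ is real or purely imaginary. The fields $H,B,W$ are smooth and periodic with mean zero, and
\begin{equation}\label{eq:normal-gauge}
\diver H=0,\qquad\diver B=0,\qquad\det(I+H)\text{ is constant}.
\end{equation}
The reduction changes the lattice slightly, so we need uniform constants. We fix $M\ge1$ and assume
\begin{equation}\label{eq:M}
|\gamma|\ge M^{-1}\ \ (\gamma\in\Gamma\setminus\{0\}),\qquad|\mu|\le M,\qquad
\big|4\mu-|\gamma|^2\big|\ge M^{-1}\ \ (\gamma\in\Gamma).
\end{equation}
Write $H=\sum_\gamma\wh H(\gamma)e^{i\gamma\cdot x}$, and similarly for $B$ and $W$. Set $s_*=6d+10$ and
\[
a(\gamma)=|\wh H(\gamma)|+|\wh B(\gamma)|+|\wh W(\gamma)|,\qquad
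\delta=\sum_{\gamma}a(\gamma),\qquad\delta_*=\sum_\gamma(1+|\gamma|)^{s_*}a(\gamma).
\]

\begin{theorem}[Rigidity in the normalized gauge]\label{thm:normal}
Let $d\ge3$. There are $\varepsilon_0,C>0$, depending only on $d$ and $M$, such that the following holds for \eqref{eq:normal}--\eqref{eq:M} when $\delta_*<\varepsilon_0$. The variety $\cF(L)$ has an irreducible component $X$ such that every irreducible component meeting $\{|\zeta|\le M\}$ is a $\Gamma$-translate of $X$. If $\delta=0$, then $X$ is a quadric. If $\delta>0$, then
\[
X+\gamma=X\quad\text{for some }\gamma\in\Gamma\text{ with }0<|\gamma|\le C\delta^{-1/s_*},
\]
and no nonzero polynomial vanishes on $X$.
\end{theorem}

\para{The free quadrics} The dot product on $\C^d$ is bilinear, while $|\cdot|$ is the Hermitian norm, or the Hilbert--Schmidt norm for matrices. For $\eta\in\Gamma$ put
\[
p_\eta(\zeta)=(\zeta+\eta)\cdot(\zeta+\eta)-\mu,\qquad Q=\{p_0=0\}.
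\]
When $\delta=0$, the Fermi variety is the union of the quadrics $\{p_\eta=0\}=Q-\eta$. In Sections~\ref{sec:reduced}--\ref{sec:fourier} we assume \eqref{eq:normal}--\eqref{eq:M} and write $\cF=\cF(L)$. There $c$ and $C$ denote positive constants that depend only on $d$ and $M$ and may change from line to line.

\para{Outline of the proof} Away from the other free quadrics, $\cF$ has a single sheet close to $Q$. This holds for $|\zeta|$ up to a negative power of $\delta$. By constructing paths on $Q$ that avoid the other quadrics, we show that the whole sheet belongs to one irreducible component $X$.

The Fourier coefficients at $\gamma$ become visible where $Q$ crosses $Q-\gamma$. Near a crossing, $p_0$ and $p_\gamma$ serve as coordinates on a bidisc. There are two possibilities. If $X$ leaves the bidisc along $Q-\gamma$, then $X+\gamma=X$. If it does not, then the sheet extends holomorphically across the crossing. Its second order term has a pole there, and Cauchy's theorem shows that the residue is $O(\delta^3)$, up to a power of $|\gamma|$. The gauge conditions and the reality of the coefficients make the size of this residue comparable to at least $a(\gamma)^2$. We obtain
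\[
a(\gamma)\le CR^{d+4}\delta^{3/2}\qquad\text{if }\ 0<|\gamma|\le R\le c\,\delta^{-1/s_*}\ \text{ and }\ X+\gamma\ne X .
\]
If $X$ has no period in this range, we sum over $|\gamma|\le R$ and bound the rest by $R^{-s_*}\delta_*$. This gives $\delta\le C\delta_*\delta$, so $\delta=0$. Finally, an algebraic hypersurface with a period contains complex lines in the direction of that period, and $\cF$ has no such line through the base point of $X$.

\para{Organization of the paper} Section~\ref{sec:reduced} reduces the Bloch problem to a scalar equation. Section~\ref{sec:component} constructs $X$. The Fourier estimate and Theorem~\ref{thm:normal} are proved in Section~\ref{sec:fourier}. In Section~\ref{sec:general} we fix the gauge and deduce Theorem~\ref{thm:main} and its corollaries.

\section{The Bloch operator and the reduced equation}\label{sec:reduced}

\para{Analytic sets} The set $\cF$ is $\Gamma$-invariant and is the zero set of an entire function \cite{K93,K23}. For small $\delta$ it is not all of $\C^d$, by Lemma~\ref{lem:circle} below, so it has pure dimension $d-1$. We use the following standard facts; see \cite{Chirka}. A smooth point of $\cF$ lies on exactly one irreducible component. A connected set of smooth points lies in one component. Each component is the zero set of an entire function, since the second Cousin problem is solvable in $\C^d$.

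\para{The nonresonant region} Put $R_0=2M$. In what follows $R\ge R_0$ and $0<\rho\le1$. By \eqref{eq:M}, the ball of radius $R$ contains at most $CR^d$ points of $\Gamma$, and $|\mu|\ge1/(4M)$. If $|\zeta|,|\zeta'|\le R$, then
\begin{equation}\label{eq:p-bounds}
\begin{aligned}
|p_\eta(\zeta)|&\ge|\eta|^2/2&&\text{for }|\eta|\ge6R,\\
|p_\eta(\zeta)-p_\eta(\zeta')|&\le14R\,|\zeta-\zeta'|&&\text{for }|\eta|\le6R.
\end{aligned}
\end{equation}
Consequently the set
\[
G(R,\rho)=\{\zeta\in\C^d:\ |\zeta|<R,\ \ |p_\eta(\zeta)|>\rho\text{ for all }\eta\ne0\}
\]
is open, and
\begin{equation}\label{eq:stable}
\zeta\in G(R,\rho),\quad|\zeta'-\zeta|\le\rho/(60R)\quad\Longrightarrow\quad\zeta'\in G(2R,\rho/2).
\end{equation}

In the basis $e^{i\eta\cdot x}$, the operator $e^{-i\zeta\cdot x}Le^{i\zeta\cdot x}$ has the matrix $\operatorname{diag}(p_\eta)+(T_{\eta\eta'})$, where
\begin{equation}\label{eq:T}
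T_{\eta\eta'}=(\zeta+\eta)\cdot\wh H(\eta-\eta')(\zeta+\eta')+\wh B(\eta-\eta')\cdot(\zeta+\eta')+\wh W(\eta-\eta').
\end{equation}
The diagonal entries $T_{\eta\eta}$ vanish because the means of $H,B,W$ do.

\begin{lemma}[Reduced equation]\label{lem:reduced}
Let $\delta\le\rho/(100R^2)$. There is a holomorphic function $\Sigma$ on $G(R,\rho)$ such that $\cF\cap G(R,\rho)=\{p_0=\Sigma\}$ and
\begin{equation}\label{eq:Sigma}
|\Sigma|\le100R^4\delta^2\rho^{-1}\le\frac{\rho}{100},\qquad
\Big|\Sigma-\sum_{\eta\ne0}\frac{T_{0\eta}T_{\eta0}}{p_\eta}\Big|\le CR^6\delta^3\rho^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $m_\eta=R+|\eta|$. For $|\zeta|<R$ we have $|T_{\eta\eta'}|\le m_\eta m_{\eta'}a(\eta-\eta')$. By Young's inequality, $\mathcal T=(T_{\eta\eta'}/(m_\eta m_{\eta'}))$ has norm at most $\delta$ on $\ell^2(\Gamma)$. Let $\mathcal D=\operatorname{diag}(p_\eta/m_\eta^2)$. A periodic function $v$ belongs to $H^1$ exactly when $(m_\eta\wh v(\eta))\in\ell^2$. Hence $\zeta\in\cF$ if and only if $\mathcal D+\mathcal T$ has a nontrivial kernel.

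Let a star denote restriction to the indices $\eta\ne0$. On $G(R,\rho)$, the bounds \eqref{eq:p-bounds} give $\|\mathcal D_*^{-1}\|\le49R^2/\rho$. Thus $\|\mathcal D_*^{-1}\mathcal T_{**}\|\le1/2$, and $\mathcal D_*+\mathcal T_{**}$ has a holomorphic inverse of norm at most $98R^2/\rho$. Eliminating the components with $\eta\ne0$ leaves the equation $p_0=\Sigma$, with
\[
\Sigma=R^2\,\mathcal T_{0*}(\mathcal D_*+\mathcal T_{**})^{-1}\mathcal T_{*0}.
\]
This gives the first estimate in \eqref{eq:Sigma}. The sum in the second estimate is $R^2\mathcal T_{0*}\mathcal D_*^{-1}\mathcal T_{*0}$, so that estimate follows from the resolvent identity.
\end{proof}

\begin{lemma}[Circles outside the Fermi variety]\label{lem:circle}
Let $\delta\le c$, let $|\zeta_1|\le R_0$, and let $\omega\in\R^d$ be a unit vector. There is $t_0\in[1,2]$ such that $\zeta_1+\xi+t\omega\notin\cF$ for all $t\in\C$ and $\xi\in\C^d$ with $|t|=t_0$ and $|\xi|\le c$.
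\end{lemma}

\begin{proof}
These points have norm less than $3R_0$, so by \eqref{eq:p-bounds} only the boundedly many $\eta$ with $|\eta|\le18R_0$ matter. Each $t\mapsto p_\eta(\zeta_1+t\omega)$ is a monic quadratic polynomial. Choose $t_0$ at distance at least $c$ from the moduli of all their roots. Then $|p_\eta|\ge c$ on the circle for every $\eta$, including $\eta=0$, and this persists under a small translation $\xi$. Now apply Lemma~\ref{lem:reduced}.
\end{proof}

\section{The principal component in a growing complex range}\label{sec:component}

\subsection{The sheet over the free quadric}

\begin{lemma}[The nonresonant sheet]\label{lem:sheet}
Let $\delta\le c\rho R^{-3}$. For $\zeta\in Q\cap G(R,\rho)$, the disc $\{(1+t)\zeta:|t|\le\rho/(60R^2)\}$ contains exactly one point $\Psi(\zeta)$ of $\cF$. It is a smooth point of $\cF$, it depends continuously on $\zeta$, and it does not depend on the admissible pair $(R,\rho)$.
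\end{lemma}

\begin{proof}
The disc lies in $G(2R,\rho/2)$ by \eqref{eq:stable}. On it $p_0=\mu t(2+t)$, so $|p_0|\ge\rho/(240MR^2)$ on its boundary. On the other hand $|\Sigma|\le CR^4\delta^2/\rho\le Cc^2\rho R^{-2}$. For small $c$, Rouch\'e's theorem shows that $p_0-\Sigma$ has exactly one zero in the disc, and that it is simple. The implicit function theorem gives smoothness and continuity. Two admissible pairs give concentric discs, hence the same point.
\end{proof}

\begin{lemma}[Nonresonant paths]\label{lem:paths}
There are $\rho_0=\rho_0(d,M)\in(0,1]$ and $\zeta_0\in Q\cap G(R_0,\rho_0)$ such that, for $\rho\le\rho_0$, each point of $Q\cap G(R,\rho)$ can be joined to $\zeta_0$ by a path in $Q\cap G(3R,c\rho^2R^{-2d-5})$.
\end{lemma}

\begin{proof}
Fix a square root of $\mu$. For a real orthonormal pair $e,e'$ consider the conic
\[
\zeta(\alpha)=\sqrt\mu\,(e\cos\alpha+e'\sin\alpha),\qquad\alpha\in\C.
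\]
Every $\zeta\in Q$ lies on such a conic: take a real plane containing $\re\zeta$ and $\im\zeta$. We have $|\zeta(\alpha)|^2=|\zeta'(\alpha)|^2=|\mu|\cosh(2\im\alpha)$. Moreover,
\[
p_\eta(\zeta(\alpha))=|\eta|^2+\beta_\eta\cos(\alpha-\alpha_\eta)
\]
with $\beta_\eta\in\C$ and $\alpha_\eta\in\R$. For $\eta\ne0$ the zero set $Z_\eta$ of this function has at most two points modulo $2\pi$. We claim that
\begin{equation}\label{eq:lower}
|p_\eta(\zeta(\alpha))|\ge cR^{-1}\min\{1,\dist(\alpha,Z_\eta)\}^2\qquad\text{if }|\zeta(\alpha)|\le3R.
\end{equation}
In this range $|\cos(\alpha-\alpha_\eta)|\le CR$. If $|\beta_\eta|\le c/R$, then $|p_\eta|\ge|\eta|^2/2\ge c$. Otherwise choose $\psi$ with $\cos\psi=-|\eta|^2/\beta_\eta$ and write
\[
p_\eta=-2\beta_\eta\sin\frac{\alpha-\alpha_\eta+\psi}2\,\sin\frac{\alpha-\alpha_\eta-\psi}2 .
\]
Since $|\sin z|\ge c\min\{1,\dist(z,\pi\Z)\}$ on $\C$, this proves \eqref{eq:lower}.

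Apply \eqref{eq:lower} with $R=R_0$, for which only boundedly many $\eta$ matter. It shows that every conic has a point with real parameter in $G(R_0,\rho_0)$, where $\rho_0$ depends only on $d$ and $M$. Let $\zeta_0$ be one such point on one conic. Any two points of $\sqrt\mu\,\mathbb S^{d-1}$ lie on a common conic and have real parameters on it. It therefore suffices to join two points $\zeta(\alpha_1),\zeta(\alpha_2)\in G(R,\rho)$ of one conic, with $\alpha_2$ real, and to use this twice.

Put $\epsilon=\rho/(200R^2)$. By \eqref{eq:stable}, the discs $|\alpha-\alpha_j|\le\epsilon$ are mapped into $G(2R,\rho/2)$. Let $Z$ be the union of the sets $Z_\eta$ with $0<|\eta|\le18R$. It has at most $CR^d$ points modulo $2\pi$. Hence some vertical line through the first disc and some horizontal line through the second have distance at least $c\epsilon R^{-d}$ from $Z$. Go from $\alpha_1$ to the vertical line inside the first disc, follow the two lines, and reach $\alpha_2$ inside the second disc. Along the way $|\im\alpha|\le|\im\alpha_1|+1$, so $|\zeta(\alpha)|<3R$. On the two lines, \eqref{eq:lower} and \eqref{eq:p-bounds} give $|p_\eta|\ge cR^{-1}(\epsilon R^{-d})^2$ for all $\eta\ne0$, as required.
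\end{proof}

\subsection{The principal component}

For $\delta\le c$ the point $\Psi(\zeta_0)$ is defined and has norm at most $R_0$. We let $X$ be the irreducible component of $\cF$ through this point.

\begin{proposition}[Nonresonant points lie on $X$]\label{prop:X}
Let $\rho\le\rho_0$ and $\delta\le c\rho^2R^{-2d-8}$. Then every point of $\cF\cap G(R,\rho)$ is a smooth point of $\cF$ and lies on $X$.
\end{proposition}

\begin{proof}
Let $\zeta$ be such a point. Then $|p_0(\zeta)|\le100R^4\delta^2/\rho$ by Lemma~\ref{lem:reduced}. Solving $(1+t)^2=1+p_0(\zeta)/\mu$, we can write $\zeta=(1+t)\zeta'$ with $\zeta'\in Q$ and $|t|\le\rho/(500R^2)$. By \eqref{eq:stable} we have $\zeta'\in G(2R,\rho/2)$, and so $\zeta=\Psi(\zeta')$. Lemma~\ref{lem:paths} joins $\zeta'$ to $\zeta_0$ in $Q\cap G(6R,c\rho^2R^{-2d-5})$. Our assumption on $\delta$ allows us to apply Lemma~\ref{lem:sheet} on this set. The image of the path under $\Psi$ consists of smooth points of $\cF$ and joins $\zeta$ to $\Psi(\zeta_0)$.
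\end{proof}

\begin{proposition}[Components meeting a fixed ball]\label{prop:ball}
If $\delta\le c$, then every irreducible component $Y$ of $\cF$ that meets $\{|\zeta|\le M\}$ is a $\Gamma$-translate of $X$.
\end{proposition}

\begin{proof}
Let $\zeta_1\in Y$ with $|\zeta_1|\le M$. Choose a real unit vector $\omega$ with $|\omega\cdot\gamma|\ge c$ for all $\gamma\in\Gamma$ with $0<|\gamma|\le36R_0$, and a real unit vector $\omega'\perp\omega$. Take $t_0$ from Lemma~\ref{lem:circle} and put
\[
\zeta(s,t)=\zeta_1+s\omega'+t\omega,\qquad\Delta_s=\{\zeta(s,t):|t|\le t_0\},\qquad|s|\le c.
\]
The boundaries of these discs avoid $Y$, and $\Delta_0$ meets $Y$. By the argument principle, applied to an entire function defining $Y$, every $\Delta_s$ meets $Y$.

Let $\eta\ne\eta'$ have norm at most $18R_0$. Then
\[
(p_\eta-p_{\eta'})(\zeta(s,t))=2\,\omega\cdot(\eta-\eta')\,(t-t(s)),
\]
where $t(s)$ is affine in $s$ with real slope. The function $s\mapsto p_\eta(\zeta(s,t(s)))$ is thus a quadratic polynomial with leading coefficient at least one. Fix $s$ at distance at least $c$ from the roots of all these boundedly many polynomials. Suppose that $|p_\eta|$ and $|p_{\eta'}|$ are both at most $\rho$ at a point $\zeta(s,t)\in\Delta_s$. Then $|t-t(s)|\le C\rho$, and hence $c\le|p_\eta(\zeta(s,t(s)))|\le C\rho$. This is impossible for a small $\rho=\rho(d,M)\le\rho_0$.

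So at a point $\zeta\in Y\cap\Delta_s$, at most one of the numbers $|p_\eta(\zeta)|$ is at most $\rho$. It follows that $\zeta+\eta\in G(22R_0,\rho)$ for some $\eta\in\Gamma$. By Proposition~\ref{prop:X}, $\zeta+\eta$ is a smooth point of $\cF$ on $X$. It also lies on the component $Y+\eta$, so $Y+\eta=X$.
\end{proof}

\section{Fourier estimates and rigidity}\label{sec:fourier}

\subsection{Crossings of two quadrics}

Fix $\gamma\in\Gamma$ with $0<|\gamma|\le R$. Let $r$ be a square root of $\mu-|\gamma|^2/4$. By \eqref{eq:M},
\begin{equation}\label{eq:r}
c\le c'|\gamma|\le|r|\le C|\gamma|
\end{equation}
for some $c'=c'(M)>0$. Let $S_\gamma$ be the unit sphere of $\gamma^\perp\subset\R^d$, with its invariant probability measure. For $\theta\in S_\gamma$ put
\[
\zeta_\theta=-\gamma/2+r\theta,\qquad\text{so that}\qquad p_0(\zeta_\theta)=p_\gamma(\zeta_\theta)=0 .
\]
The divergence conditions in \eqref{eq:normal-gauge} say that $\wh H(\pm\gamma)\gamma=0$ and $\wh B(\pm\gamma)\cdot\gamma=0$. Hence \eqref{eq:T} gives $T_{\gamma0}(\zeta_\theta)=q_+(\theta)$ and $T_{0\gamma}(\zeta_\theta)=q_-(\theta)$, where
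\begin{equation}\label{eq:q}
q_\pm(\theta)=r^2\,\theta\cdot\wh H(\pm\gamma)\theta+r\,\wh B(\pm\gamma)\cdot\theta+\wh W(\pm\gamma).
\end{equation}

\begin{lemma}[Most crossings are isolated]\label{lem:isolated}
There is a set $\Theta\subset S_\gamma$ of measure at least $1/2$ such that $|p_\eta(\zeta_\theta)|\ge cR^{-2d}$ for all $\theta\in\Theta$ and all $\eta\in\Gamma\setminus\{0,\gamma\}$.
\end{lemma}

\begin{proof}
Since $|\zeta_\theta|\le CR$, we need only consider $|\eta|\le CR$. We have
\[
p_\eta(\zeta_\theta)=\eta\cdot(\eta-\gamma)+2r\,\eta^\perp\cdot\theta,
\]
where $\eta^\perp$ is the projection of $\eta$ on $\gamma^\perp$. If $\eta^\perp=0$, then $|p_\eta|=|\eta||\eta-\gamma|\ge M^{-2}$. Otherwise $\eta$ and $\gamma$ generate a planar lattice of covolume $|\gamma||\eta^\perp|$, which is at least $c$ by Minkowski's theorem and \eqref{eq:M}. So $|r||\eta^\perp|\ge c$. The inequality $|p_\eta(\zeta_\theta)|<\kappa$ then confines one Cartesian coordinate of $\theta$ to an interval of length $C\kappa$. On a sphere of dimension $d-2\ge1$, such a set has measure at most $C\kappa^{1/2}$. The union over $\eta$ has measure at most $CR^d\kappa^{1/2}$, which is at most $1/2$ for $\kappa=cR^{-2d}$.
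\end{proof}

\begin{lemma}[The product controls the coefficients]\label{lem:product}
If $\delta\le1$ and $\Theta\subset S_\gamma$ has measure at least $1/2$, then
\[
a(\gamma)\le C\sup_\Theta|q_+q_-|^{1/2}+CR^2\delta^2 .
\]
\end{lemma}

\begin{proof}
Since $|H|\le\delta$ pointwise, $\det(I+H)=1+\tr H+O(\delta^2)$. The left side is constant, so $|\tr\wh H(\pm\gamma)|\le C\delta^2$. Regard $\wh H(\pm\gamma)$ as a form on $\gamma^\perp$ and let $H_\pm^\circ$ be its trace free part. Then
\[
q_\pm=r^2\,\theta\cdot H^\circ_\pm\theta+r\,\wh B(\pm\gamma)\cdot\theta+\Big(\wh W(\pm\gamma)+\frac{r^2}{d-1}\tr\wh H(\pm\gamma)\Big).
\]
The three terms are spherical harmonics of degrees two, one and zero on $S_\gamma$, so they are orthogonal. With \eqref{eq:r} this gives $a(\pm\gamma)\le C\|q_\pm\|_\infty+CR^2\delta^2$. Each of $H,B,W$ is real or purely imaginary, and therefore $a(-\gamma)=a(\gamma)$. Thus
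\[
a(\gamma)\le C\big(\|q_+\|_\infty\|q_-\|_\infty\big)^{1/2}+CR^2\delta^2 .
\]

There is $c=c(d)>0$ such that every complex polynomial $q$ of degree at most two satisfies $|q|\ge c\|q\|_\infty$ on $S_\gamma$ outside a set of measure $1/8$. Otherwise compactness would give a polynomial with $\|q\|_\infty=1$ that vanishes on a set of positive measure. This is impossible because $S_\gamma$ is connected for $d\ge3$. Applying this to $q_+$ and $q_-$, we find $\theta\in\Theta$ with $|q_+(\theta)q_-(\theta)|\ge c^2\|q_+\|_\infty\|q_-\|_\infty$.
\end{proof}

\subsection{The Fourier estimate at a missing period}

\begin{proposition}[Fourier estimate]\label{prop:fourier}
There is $c_0=c_0(d,M)>0$ such that the following holds. Let $R\ge R_0$, $\delta\le c_0R^{-s_*}$ and $0<|\gamma|\le R$. If $X+\gamma\ne X$, then
\begin{equation}\label{eq:fourier}
a(\gamma)\le CR^{d+4}\delta^{3/2}.
\end{equation}
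\end{proposition}

\begin{proof}
Let $\theta$ belong to the set $\Theta$ of Lemma~\ref{lem:isolated}. Put $\rho=c_1R^{-2d-1}$, with $c_1\le\rho_0$ small. For $|z|,|w|<2\rho$ define
\[
\zeta(z,w)=\frac{w-z-|\gamma|^2}{2|\gamma|^2}\,\gamma+
r\Big(1+\frac{z+w}{2r^2}-\frac{(w-z)^2}{4r^2|\gamma|^2}\Big)^{1/2}\theta ,
\]
with the principal square root. By \eqref{eq:r} this map is holomorphic, $\zeta(0,0)=\zeta_\theta$, and $|\zeta(z,w)-\zeta_\theta|\le C\rho$. Direct substitution gives
\[
p_0(\zeta(z,w))=z,\qquad p_\gamma(\zeta(z,w))=w.
\]
By Lemma~\ref{lem:isolated} and \eqref{eq:p-bounds}, we can fix $c_1$ so that
\begin{equation}\label{eq:others}
|p_\eta(\zeta(z,w))|>\rho\qquad\text{for all }\eta\ne0,\gamma .
\end{equation}
Both $\zeta(z,w)$ and $\zeta(z,w)+\gamma$ have norm less than $R_1=CR$. Since $s_*=2(2d+1)+2d+8$, we can fix $c_0$ so that Lemma~\ref{lem:reduced} and Proposition~\ref{prop:X} apply to $G(R_1,\rho/2)$.

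\emph{Step 1: the side $|w|=\rho$.} For $|w|=\rho$ and $|z|\le\rho$, the point $\zeta(z,w)$ lies in $G(R_1,\rho/2)$. It belongs to $\cF$ exactly when $z=\Sigma(\zeta(z,w))$. By \eqref{eq:Sigma} and Rouch\'e's theorem, this equation has a unique solution $z=\sigma(w)$, and $|\sigma(w)|\le CR^4\delta^2/\rho$. The corresponding point lies on $X$ by Proposition~\ref{prop:X}. The Schwarz lemma in the variable $z$ gives
\[
|\sigma(w)-\Sigma(\zeta(0,w))|\le CR^4\delta^2\rho^{-2}|\sigma(w)|\le CR^8\delta^4\rho^{-3}\le CR^6\delta^3\rho^{-2}.
\]
Together with \eqref{eq:Sigma}, this yields
\begin{equation}\label{eq:sigma}
\sigma(w)=\frac{(T_{0\gamma}T_{\gamma0})(\zeta(0,w))}{w}
+\sum_{\eta\ne0,\gamma}\frac{T_{0\eta}T_{\eta0}}{p_\eta}(\zeta(0,w))+O(R^6\delta^3\rho^{-2}).
\end{equation}
By \eqref{eq:others} and \eqref{eq:p-bounds}, the sum converges uniformly and is holomorphic for $|w|<2\rho$.

\emph{Step 2: the side $|z|=\rho$.} We claim that $\zeta(z,w)\notin X$ for $|z|=\rho$ and $|w|\le\rho$. Suppose that such a point $\zeta$ lies on $X$. Since $p_\eta(\zeta+\gamma)=p_{\eta+\gamma}(\zeta)$, it follows from \eqref{eq:others} and $|p_0(\zeta)|=\rho$ that $\zeta+\gamma\in\cF\cap G(R_1,\rho/2)$. By Proposition~\ref{prop:X}, $\zeta+\gamma$ is a smooth point of $\cF$ on $X$. It also lies on the component $X+\gamma$. Hence $X+\gamma=X$, contrary to the hypothesis.

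\emph{Step 3: Cauchy's theorem.} Let $f$ be an entire function with zero set $X$, and put $h(z,w)=f(\zeta(z,w))$. By Step~2, the number $\nu$ of zeros of $h(\cdot,w)$ in $|z|<\rho$, counted with multiplicity, is the same for all $|w|\le\rho$. When $|w|=\rho$, Step~1 shows that $\sigma(w)$ is a zero and that there is no other. So $\nu\ge1$ and
\[
\sigma(w)=\frac1{2\pi i\nu}\oint_{|z|=\rho}\frac{z\,\partial_zh(z,w)}{h(z,w)}\,dz\qquad\text{for }|w|=\rho .
\]
The right side is holomorphic in a neighborhood of $|w|\le\rho$. Therefore $\oint_{|w|=\rho}\sigma\,dw=0$. Integrating \eqref{eq:sigma} over this circle, we find
\[
|q_+(\theta)q_-(\theta)|=|(T_{0\gamma}T_{\gamma0})(\zeta_\theta)|\le CR^6\delta^3\rho^{-1}\le CR^{2d+7}\delta^3 .
\]
This holds for every $\theta\in\Theta$, and Lemma~\ref{lem:product} gives \eqref{eq:fourier}.
\end{proof}

\subsection{Frequency splitting and proof of the normalized theorem}

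\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Since $\delta\le\delta_*$, the assertion about components is Proposition~\ref{prop:ball}. If $\delta=0$, then $X=Q$. Assume that $\delta>0$ and put $R=(c_0/\delta)^{1/s_*}$. This radius is as large as we wish when $\varepsilon_0$ is small.

Suppose that $X+\gamma\ne X$ for all $\gamma\in\Gamma$ with $0<|\gamma|\le R$. Summing \eqref{eq:fourier} and using $\delta^{1/2}=c_0^{1/2}R^{-3d-5}$, we obtain
\[
\sum_{|\gamma|\le R}a(\gamma)\le CR^{2d+4}\delta^{3/2}\le CR^{-d-1}\delta,
\qquad
\sum_{|\gamma|>R}a(\gamma)\le R^{-s_*}\delta_*=\frac{\delta_*}{c_0}\,\delta .
\]
For small $\varepsilon_0$ each sum is at most $\delta/3$. This is a contradiction, because they add up to $\delta$. Hence $X+\gamma=X$ for some $\gamma$ with $0<|\gamma|\le R$.

Now let $P\ne0$ be a polynomial that vanishes on $X$. For $\zeta\in X$, the polynomial $t\mapsto P(\zeta+t\gamma)$ vanishes on $\Z$, so $P$ vanishes on $X+\C\gamma$. This set therefore has empty interior, and so $\gamma$ is tangent to $X$ at every smooth point. It follows that $X$ contains a piece of the line $\Psi(\zeta_0)+\C\gamma$, and by analyticity the whole line. This contradicts Lemma~\ref{lem:circle} with $\omega=\gamma/|\gamma|$.
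\end{proof}

\section{General periodic operators in dimensions \texorpdfstring{$d\ge3$}{d>=3}}\label{sec:general}

In this section the constants depend on $\Lambda$, $\lambda$ and $K$.

\subsection{The unimodular harmonic gauge}

Harmonic coordinates make the principal coefficient divergence free. We use the factor $\phi$ to normalize its determinant at the same time.

\begin{proposition}[Choice of gauge]\label{prop:gauge}
If $A$ is smooth and $\|A-I\|_{C^N}$ is small, then there are a smooth diffeomorphism $F$ with $F-\Id$ periodic and a smooth periodic $\phi>0$ such that $\wt A=F_*(\phi^2A)$ satisfies
\[
\diver\wt A=0,\qquad\det\wt A=1,\qquad
\|F-\Id\|_{C^N}+\|\phi-1\|_{C^{N-1}}\le C\|A-I\|_{C^N}.
\]
\end{proposition}

\begin{proof}
Write $F=\Id+U$, with $U$ periodic of mean zero, and define $\phi>0$ by
\begin{equation}\label{eq:phi}
\phi^2=(\det DF)^{1-2/d}(\det A)^{-1/d}.
\end{equation}
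Then $\det\wt A=1$. Consider the system
\begin{equation}\label{eq:system}
\diver(\phi^2A\nabla F^j)=0,\qquad1\le j\le d .
\end{equation}
Its left side is a smooth function of $(U,A)\in C^{N,1/2}\times C^{N-1,1/2}$ near $(0,I)$, with values in the fields of mean zero in $C^{N-2,1/2}$. It vanishes at $(0,I)$. Its derivative in $U$ at this point is the Lam\'e operator
\[
U\mapsto\Delta U+(1-2/d)\nabla\diver U,
\]
which is an isomorphism between these spaces of fields of mean zero. The implicit function theorem gives a solution with $\|U\|_{C^{N,1/2}}\le C\|A-I\|_{C^N}$. The linearization of \eqref{eq:system} at this solution is still strongly elliptic, so Schauder theory shows that $U$ is smooth. Since $\|DU\|_\infty<1/2$, the map $F$ is a diffeomorphism of $\R^d$. In the coordinates $y=F(x)$, the system \eqref{eq:system} reads $\diver(\wt A\nabla y^j)=0$, which is $\diver\wt A=0$.
\end{proof}

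\subsection{Proof of the rigidity result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply \eqref{eq:gauge} with $F,\phi$ from Proposition~\ref{prop:gauge} and $\chi=0$. The product rule and a change of variables give the operator $(D-\wt b)\cdot\wt A(D-\wt b)+\wt V$, where
\begin{equation}\label{eq:Vtilde}
\wt b\circ F=DF^{-T}b,\qquad\wt V\circ F=\frac{\phi^2V-\phi\diver(A\nabla\phi)}{\det DF}.
\end{equation}
Let $\wt\chi$ be the periodic solution of mean zero of $\diver\big(\wt A(\wt b-\nabla\wt\chi)\big)=0$. It is real or imaginary together with $b$. Taking $\chi=\wt\chi\circ F$ in \eqref{eq:gauge} replaces $\wt b$ by $\wt b-\nabla\wt\chi$.

Let $A_0$ be the mean of $\wt A$, and let $A_0b_0$ be the mean of $\wt A(\wt b-\nabla\wt\chi)$. Put $b_1=\wt b-\nabla\wt\chi-b_0$. Since $\diver\wt A=0$, the field $\wt Ab_1$ is divergence free and has mean zero. The resulting operator $\wt L$ therefore satisfies
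\[
e^{-ib_0\cdot y}\,\wt L\,e^{ib_0\cdot y}=D\cdot\wt AD-2(\wt Ab_1)\cdot D+b_1\cdot\wt Ab_1+\wt V .
\]
Write the real function $b_1\cdot\wt Ab_1+\wt V$ as $W-\mu$, with $W$ of mean zero. The substitution $y=A_0^{1/2}y'$ now gives an operator $L'$ of the form \eqref{eq:normal}, with
\[
I+H=A_0^{-1/2}\wt AA_0^{-1/2},\qquad B=-2A_0^{-1/2}\wt Ab_1 .
\]
It satisfies \eqref{eq:normal-gauge}, its dual lattice is $A_0^{1/2}\Gamma$, and
\[
\cF(L')=A_0^{1/2}\big(\cF(L)-b_0\big).
\]

By \eqref{eq:small}, Proposition~\ref{prop:gauge} and the Schauder estimate for $\wt\chi$,
\[
|A_0-I|+|b_0|+|\mu-\lambda|+\|(H,B,W)\|_{C^{N-3}}\le C\varepsilon_1 .
\]
Since $N-3=s_*+d$, the Cauchy--Schwarz inequality gives $\delta_*\le C\varepsilon_1$. By \eqref{eq:bragg}, we can choose $M=M(\Lambda,\lambda,K)$ so that \eqref{eq:M} holds for $L'$ whenever $\varepsilon_1$ is small. After enlarging $M$, each point of the tube $\{|\im\zeta|\le K\}$ has a $\Gamma$-translate $\zeta'$ with $|A_0^{1/2}(\zeta'-b_0)|\le M$.

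We may thus apply Theorem~\ref{thm:normal} to $L'$. It gives the assertion about components, and it gives (b) if $\delta>0$. If $\delta=0$, then $\wt A=A_0$, $b_1=0$ and $\wt V=-\mu$. In this case $\wt L=(D-b_0)\cdot A_0(D-b_0)-\mu$, which is (a). The two alternatives clearly exclude each other.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trans}]
Let $P\ne0$ vanish on the algebraic piece. By the identity theorem, a local complexification of the piece lies in $\cF(L)\cap\{P=0\}$. It has complex dimension $d-1$, so it contains an open subset of an irreducible component $Y$ that meets $\R^d$. Then $P$ vanishes on $Y$, and $Y$ is a translate of $X$. This excludes (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:media}]
In case (a) of Theorem~\ref{thm:main}, the matrix $F_*(\phi^2A)$ is constant, and \eqref{eq:Vtilde} gives
\begin{equation}\label{eq:flat}
\phi\diver(A\nabla\phi)=\phi^2V+\mu\det DF .
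\end{equation}

(i) Take $A=(\det g)^{1/2}g^{-1}$ and $V=-\lambda(\det g)^{1/2}$. Then $(\det g)^{1/2}=(\det A)^{1/(d-2)}$, so \eqref{eq:phi} turns \eqref{eq:flat} into
\[
\phi\diver(A\nabla\phi)=\big(\mu-\lambda\phi^{-4/(d-2)}\big)\det DF .
\]
Evaluating at a maximum and at a minimum of $\phi$, we get
\[
\lambda(\min\phi)^{-4/(d-2)}\le\mu\le\lambda(\max\phi)^{-4/(d-2)} .
\]
Since $\lambda>0$, the function $\phi$ is constant. Hence $F_*A$ is constant, and so is $F_*g$.

(ii) The pair $F,\phi$ is the same at both energies. Subtracting the two identities \eqref{eq:flat}, with $V=-\lambda'n$ and $V=-\lambda''n$, shows that $\phi^2n/\det DF$ is constant. Either identity then gives $\diver(A\nabla\phi)=\kappa\phi^{-1}\det DF$ for a constant $\kappa$. Integration over a period cell shows that $\kappa=0$. So $\phi$ is constant, and the conclusion follows.

(iii) Let $4k_0$ be the length of a shortest nonzero vector of $\Gamma$. By the min--max principle, for $|k|<k_0$ the eigenvalue $E(k)$ is simple and $E(k)/|k|^2$ is uniformly close to $1$. Thus $E$ is real analytic on this ball, and its quadratic term $E_2$ is close to $|k|^2$. By hypothesis, the linear vector fields that preserve $E_2$ annihilate $E$ near $0$, hence on the whole ball. So $E$ is constant on each ellipsoid $\{E_2=t\}$ contained in the ball. It takes the values $k_0^2/4$ and $k_0^2/9$ on two of these ellipsoids. Both values satisfy \eqref{eq:bragg}, and (ii) applies.
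\end{proof}

\begin{remark}[Two hypotheses that cannot be dropped]
One energy is not enough in Corollary~\ref{cor:media}(ii). Let $\psi$ be periodic, nonconstant and close to $1$, and take $A=\psi^2I$ and $\lambda n=\lambda\psi^2+\psi\Delta\psi$. Then $-\diver(A\nabla)-\lambda n$ is gauge equivalent to $-\Delta-\lambda$. However, no change of variables makes $A$ constant, since the metric $\psi^{4/(d-2)}|dx|^2$ is not flat.

Some reality assumption is also needed. For the potential $V=-\lambda+\varepsilon e^{i\gamma\cdot x}$, of the type studied in \cite{Gas}, the matrix \eqref{eq:T} is triangular and the Fermi variety is that of $-\Delta-\lambda$. Here $q_-=0$ while $q_+\ne0$, so Lemma~\ref{lem:product} fails.
\end{remark}

\end{document}
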